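\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppb}{\overline{\mathfrak{p}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
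\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Perrin-Riou's main conjecture at supersingular primes]{A short proof of Perrin-Riou's main conjecture at supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castella and Wan stated a plus/minus form of the Heegner point main conjecture at supersingular primes, and proved it for semistable elliptic curves under a ramification hypothesis. We give a shorter proof of their theorem. The reciprocity laws of Bertolini--Darmon and one proposition in linear algebra show that the two sides of the conjecture differ by an element of the Iwasawa algebra, and a count modulo $p$ shows that this element is a unit. Wan's Eisenstein congruence divisibility remains an input, but it is applied only to newforms with trivial Selmer group.
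\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The plus/minus Heegner point main conjecture}

Fix an elliptic curve $E/\bQ$ of conductor $N$, optimal in its isogeny class, and a prime $p>3$ at which $E$ has good supersingular reduction, so that $a_p=0$. Fix also an imaginary quadratic field $K$ whose discriminant is prime to $N$, and factor $N=N^+N^-$ into its split and inert parts. Our standing assumptions are
\begin{gather}
\text{$N^-$ is square-free, with an even number of prime factors,}\tag{Heeg}\\
\text{$p\cO_K=\pp\ppb$ with $\pp\neq\ppb$.}\tag{spl}
\end{gather}
Write $K_\infty/K$ for the anticyclotomic $\bZ_p$-extension, $\Gamma$ for its Galois group, and $\Lambda=\bZ_p[[\Gamma]]$.

At an ordinary prime, Perrin-Riou \cite{PR} predicted that the index of a $\Lambda$-adic Heegner class determines the torsion in the dual Selmer group of $E$ over $K_\infty$. Castella and Wan \cite{CW} found the supersingular counterpart. For each sign $\eps$, Kobayashi's local conditions of sign $\eps$ at $\pp$ and $\ppb$ define a compact Selmer group $\fS^\eps$ and a discrete one, whose Pontrjagin dual we call $\fX^\eps$. Heegner points on the Shimura curve $X_{N^+,N^-}$ give a class $\bz^\eps\in\fS^\eps$. The definitions are recalled in \S\ref{ss:p} and \S\ref{ss:heeg}.

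Let $c_E$ be the Manin constant, let $u_K=|\cO_K^\times|/2$, and let $\delta_{N^+,N^-}$ be the degree of the optimal parametrization by $X_{N^+,N^-}$ divided by that of the optimal parametrization by $X_0(N)$.

\begin{conj}[Castella--Wan]\label{conj}
For both signs $\eps$, the $\Lambda$-modules $\fX^\eps$ and $\fS^\eps$ have rank one, and
\[
\Char_\Lambda(\fX^\eps_{\rm tors})=\frac{\delta_{N^+,N^-}}{c_E^2u_K^2}\cdot\Char_\Lambda\bigl(\fS^\eps/\Lambda\bz^\eps\bigr)^2 .
\]
\end{conj}

\subsection{Statement of the main result}

We reprove Theorem A of \cite{CW}.

\begin{ThmA}
Conjecture~\ref{conj} is true under the following hypotheses:
\begin{itemize}
\item $N$ is square-free,
\item $N^->1$,
\item each prime factor of $N^-$ ramifies in $\bQ(E[p])$.
\end{itemize}
\end{ThmA}

The equality is one of ideals in $\Lambda$. We allow $p$ to divide the class number of $K$ and the Tamagawa numbers at the primes dividing $N^+$.

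Besides Galois duality and classical facts on formal groups and modular abelian varieties, the proof quotes three results.
\begin{itemize}
\item[(a)] The nonvanishing of Heegner points, due to Cornut--Vatsal (Proposition~\ref{prop:z}).
\item[(b)] Level raising and the two reciprocity laws of Bertolini--Darmon, together with Ribet's level lowering (Theorem~\ref{thm:BD}).
\item[(c)] Wan's divisibility for the Bertolini--Darmon--Prasanna $p$-adic $L$-function, together with the formula for its constant term (Theorem~\ref{thm:wan}).
\end{itemize}
No result proved in \cite{CW} is used.

\begin{rem}\label{rem:2}
A caveat about (c) applies both here and to \cite{CW}. The preprint version of \cite{CW}, whose theorem is the one stated above, invokes Wan's divisibility with no condition at the prime $2$, and so do we. The detailed proof of that divisibility which has since appeared \cite{CLW} assumes that $2$ splits in $K$ or divides the level, and the journal version of \cite{CW} includes this condition. A reader who admits only that form of (c) obtains Theorem~A from our argument when $2$ splits in $K$ or $2\mid N$. We have not removed the restriction from \cite{CLW}. It plays no role outside Theorem~\ref{thm:wan}.
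\end{rem}

\subsection{Outline of the proof}

We choose $r$ admissible primes which detect every residual Selmer class, and relax the local conditions there. As the primes become admissible modulo higher powers of $p$, the relaxed Selmer groups converge to a saturated isotropic submodule $M$ of a hyperbolic module $\Lambda^{2r}$. Both $\fS^\eps$ and $\fX^\eps$ can be read off from $M$ (Proposition~\ref{prop:M}).

Raising the level at a subset $m$ of these primes gives a Heegner class $\kappa_m\in M$ if $|m|$ is even, and a theta element $\lambda_m\in\Lambda$ if $|m|$ is odd. The reciprocity laws say that the coordinates of the Heegner classes are the theta elements. From this and $\bz^\eps\neq0$, linear algebra gives the ranks and shows that the two sides of Conjecture~\ref{conj} differ by a factor $\rho\in\Lambda$ (Proposition~\ref{prop:LA}). The same $\rho$ compares the theta element of the full set of primes with a minor of $M$. Modulo $p$, that theta element is a unit times an explicit product $\cE$ of local factors (Corollary~\ref{cor:theta}), while the minor is divisible by $\cE^2$. This forces $\rho$ to be a unit.

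We now compare this with earlier work. The proof in \cite{CW} constructs signed logarithm maps from a two-variable local theory, proves a $\Lambda$-adic explicit reciprocity law for $\bz^\eps$, builds a signed Kolyvagin system, and compares two main conjectures. None of these steps occurs here, and (b) is used instead.

Closest to our argument are the proofs by bipartite Euler systems. They begin with Burungale--Castella--Kim \cite{BCK} in the ordinary case, and continue in the supersingular case with Bertolini--Longo--Venerucci \cite{BLV}, Castella--Hsu--Kundu--Lee--Liu \cite{CHKLL} and Burungale--B\"uy\"ukboduk--Lei \cite{BBL}. These proofs specialize $\Lambda$ to discrete valuation rings, run an induction over their Artinian quotients, and return to $\Lambda$ through control theorems. They also rely on cyclotomic main conjectures, which at non-ordinary primes need Kato's Euler system and Beilinson--Flach classes in addition to Eisenstein congruences (see \cite{FW,CLW2}). Moreover, they assume that $E[p]$ ramifies at the primes dividing $N^+$, so they do not cover Theorem~A. We use no such specialization, no cyclotomic theory, and no hypothesis at $N^+$.

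Several ideas are borrowed. The constancy of $\rho$ is a $\Lambda$-adic form of Howard's rigidity theorem \cite{How}. Raising the level until the Selmer group vanishes is W.~Zhang's method \cite{Zha}. Taking limits of admissible primes along an ultrafilter is due to Sweeting \cite{Swe}. Our use of (c) is a mod $p$ form of Skinner's argument in \cite{Ski}, and the comparison of local factors modulo $p$ follows Greenberg--Vatsal \cite{GV}. What we add is the observation that saturation of $M$ already implies the Euler system divisibility, and the reduction of the equality to one inequality of lengths over $\Lambda/p\Lambda$.

\section{Selmer groups}

From now on the hypotheses of Theorem~A are in force. We fix $\eps$ and write $\fS$, $\fX$, $\bz$ without it. The module $E[p]$ is irreducible over $\bQ_p$, and inertia at a prime dividing $N^-$ acts on it through a group of order $p$. Hence $G_\bQ\to{\rm GL}_2(\bF_p)$ is surjective \cite[Props.~12 and 15]{Ser}.

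Let $\mm$ be the maximal ideal of $\Lambda$, and $\iota$ the involution inverting $\Gamma$. Put $\Omega=\Lambda/p\Lambda\simeq\bF_p[[t]]$, with valuation $\ord$. We write $x\sim y$ if $x\in\Lambda^\times y$.

Let $T$ be the $p$-adic Tate module of $E$. For a finitely generated or discrete $\Lambda$-module $B$ put $T_B=T\otimes_{\bZ_p}B$, where $G_K$ acts on $B$ by the inverse of $G_K\to\Gamma\subset\Lambda^\times$, and put $\bT=T_\Lambda$. Pontrjagin duals $B^\vee$ carry the contragredient action, so that $T_B$ and $T_{B^\vee}$ are Cartier dual. If $R$ is the quotient of $\Lambda$ by an $\iota$-stable ideal, the Weil pairing and the map $(a,b)\mapsto ab^\iota$ give Hermitian pairings
\[
\langle\;,\;\rangle_v:H^1(K_v,T_R)\times H^1(K_v,T_R)\longrightarrow R .
\]
On two global classes they sum to zero. We refer to this as global reciprocity.

\subsection{Signed limits}

The primes $\pp$ and $\ppb$ have the same inertia group in $\Gamma$. Let $\gamma$ generate it, and let $K_n$ be the field fixed by $\gamma^{p^n}$. Put $\omega_n=\gamma^{p^n}-1$ for $n\geq0$ and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\geq1$. Shapiro's lemma identifies $H^1(K,T_{\Lambda/\omega_n})$ with $H^1(K_n,T)$, and $H^1(K,T_{\Lambda^\vee})$ with $H^1(K_\infty,E[p^\infty])$. We say that $n$ has sign $\eps$ if $(-1)^n=\eps$, and for such $n$ we put
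\[
\eta_n=\prod_{1\leq j<n,\ j\not\equiv n\ (2)}\Phi_j,\qquad \omega_n^\eps=\omega_n/\eta_n .
\]

Let $R$ be $\Lambda$ or $\Lambda/p^k$, and let $\cF$ be a left exact $\Lambda$-linear functor on finitely generated $R$-modules with $\cF(R)=\varprojlim\cF(R/\omega_n^\eps)$. Examples are $\cF(B)=B$, $H^1(K,T_B)$, and $H^1(K_v,T_B)$ for $v\mid p$; in the last two cases the groups $H^0$ vanish. Call a sequence $y_n\in\cF(R/\omega_n)$, $n\geq0$, \emph{compatible} if
\[
\cores y_{n+1}=-\res y_{n-1}\qquad(n\geq1).
\]
Here $\cores$ is induced by projection, and $\res$ by multiplication by $\Phi_n$. The following lemma is Pollack's construction \cite{Pol}, as adapted in \cite{DI,CW}.

\begin{lem}\label{lem:limit}
Let $(y_n)$ be compatible. There is a unique $y\in\cF(R)$, its \emph{signed limit}, such that $\eta_ny$ maps to $(-1)^{\lfloor(n+1)/2\rfloor}y_n$ for all $n$ of sign $\eps$. If $y'\in\cF(R)$ and $\eta_ny'$ maps into $\Lambda^\times y_n$ for all such $n$, then $y'\sim y$.
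\end{lem}

\begin{proof}
For $n\geq2$ we have $\Phi_ny_n=\res\cores y_n=-\res\res y_{n-2}$. By induction, $\omega_n^\eps y_n=0$ for $n$ of sign $\eps$. The exact sequence
\[
0\longrightarrow R/\omega_n^\eps\xrightarrow{\ \eta_n\ }R/\omega_n\xrightarrow{\ \omega_n^\eps\ }R/\omega_n
\]
shows that $(-1)^{\lfloor(n+1)/2\rfloor}y_n$ comes from a unique $y_n^\eps\in\cF(R/\omega_n^\eps)$. By compatibility, $y_{n-2}^\eps$ and the projection of $y_n^\eps$ have the same image under the injection induced by $\eta_n:R/\omega_{n-2}^\eps\to R/\omega_{n-1}$. So they are equal, and we take $y=\varprojlim y_n^\eps$.

For the last claim, the units $u$ such that $y'=uy$ in $\cF(R/\omega_n^\eps)$ form a decreasing sequence of nonempty closed subsets of the compact group $\Lambda^\times$.
\end{proof}

By uniqueness, signed limits commute with natural transformations. Since $\eta_0=\eta_1=1$, the image of $y$ in $\cF(\bF_p)$ is, up to sign, that of $y_0$ if $\eps=+$ and that of $y_1$ if $\eps=-$.

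\subsection{Local conditions at $p$}\label{ss:p}

Let $v\mid p$, so that $K_v=\bQ_p$, and put $K_{n,v}=K_n\otimes_KK_v$. The groups $H^0(K_v,E[p])$ and $H^2(K_v,E[p])$ vanish, and $H^1(K_v,E[p])$ has dimension two. Hence $B\mapsto H^1(K_v,T_B)$ is exact, the module $H_v=H^1(K_v,\bT)$ is free of rank two, and $H^1(K_v,T_B)=H_v\otimes_\Lambda B$. The pairing on $H_v$ is perfect, because it is so modulo $\mm$. Let $\hat E$ be the formal group of $E$.

\begin{lem}\label{lem:points}
There is a compatible sequence $d_n\in\hat E(K_{n,v})\subset H_v/\omega_n$ such that the traces of $d_0$ and $d_1$ to $K_v$ each generate $\hat E(K_v)$.
\end{lem}

\begin{proof}
We use Kobayashi's points \cite[\S8]{Kob} over an unramified base; see \cite[\S3]{Kim} and \cite[\S3]{KO}. If $F/\bQ_p$ is finite unramified with Frobenius $\varphi$, these are points $c_n\in\hat E(F(\mu_{p^{n+1}}))$, $n\geq-1$. The point $c_{-1}$ generates $\hat E(F)$ as a Galois module, and the traces down one layer are $\tr c_n=-c_{n-2}$ for $n\geq1$ and $\tr c_0=-(\varphi+\varphi^{-1})c_{-1}$.

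Let $F_n$ be the completion of $K_n$ at a fixed prime of $K_\infty$ over $v$, and fix $n_0\geq1$. By local class field theory we can choose $F\supset F_0$ so that, for all $n\leq n_0$, the field $FF_n$ is the extension of $F$ of degree $p^n$ inside $F(\mu_{p^{n+1}})$. Let $d_n$ be the trace of $c_n$ to $F_n$. For $1\leq n\leq n_0$, restriction maps $\Gal(F(\mu_{p^{n+1}})/F_n)$ bijectively onto $\Gal(F(\mu_{p^n})/F_{n-1})$. So $d_0,\dots,d_{n_0}$ satisfy the required relations. The traces of $d_0$ and $d_1$ to $\bQ_p$ are $-2$ and $1-p$ times the generator $\tr_{F/\bQ_p}c_{-1}$.

Compactness now gives an infinite sequence. As $K_\infty/K_0$ is totally ramified above $v$, it remains compatible when $\hat E(F_n)$ is viewed as a summand of $\hat E(K_{n,v})$.
\end{proof}

Let $d\in H_v$ be the signed limit of $(d_n)$ and put $L_v=\Lambda d$. This is a direct summand of $H_v$, and its reduction modulo $\mm$ is $E(K_v)/p$. Kobayashi's group $\hat E^\eps(K_{n,v})$ consists of the points whose trace to $K_{j+1,v}$ is defined over $K_{j,v}$ for all $0\leq j<n$ of sign $\eps$. The self-duality in the next result goes back to B.-D.~Kim \cite{Kim}.

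\begin{prop}\label{prop:L}\hfill
\begin{enumerate}
\item $L_v$ is its own orthogonal complement.
\item The signed limit of a compatible sequence $y_n\in E(K_{n,v})/p^k$ lies in $L_v/p^k$.
\item $\varinjlim_n\hat E^\eps(K_{n,v})\otimes\bQ_p/\bZ_p=L_v\otimes_\Lambda\Lambda^\vee$ inside $H^1(K_v,T_{\Lambda^\vee})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y$ be the signed limit in (2), and put $c=\langle y,d\rangle_v\in\Lambda/p^k$. Kummer classes are orthogonal to one another, so $\eta_n\eta_n^\iota c\equiv0\pmod{\omega_n}$ for all $n$ of sign $\eps$. Suppose that $c=p^ic'$ with $i<k$ and $c'$ nonzero modulo $p$. As $\Lambda/\omega_n$ is $\bZ_p$-free, $\omega_n$ divides $\eta_n\eta_n^\iota c'$ in $\Omega$. Since $\eta_n\mid\omega_{n-1}$, we get $\ord c'\geq p^n-2p^{n-1}$ for infinitely many $n$, which is absurd. Thus $c=0$. The case $y_n=d_n$ shows that $L_v$ is isotropic. The pairing being perfect, $L_v$ is its own complement, also modulo $p^k$. This proves (1) and (2).

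For $n$ of sign $\eps$, the group $\hat E^\eps(K_{n,v})$ is the kernel of $\omega_n^\eps$ on the torsion-free group $\hat E(K_{n,v})$. By the formal logarithm and the normal basis theorem, it has the same $\bZ_p$-rank as $\Lambda/\omega_n^\eps$. It contains $\Lambda d_n=\eta_nL_v/\omega_nL_v$, which has this rank and is $\bZ_p$-saturated in $H_v/\omega_n$. The two groups are therefore equal. Hence $\hat E^\eps(K_{n,v})\otimes\bQ_p/\bZ_p=L_v\otimes\Lambda^\vee[\omega_n^\eps]$, and (3) follows in the limit.
\end{proof}

The Selmer groups of Conjecture~\ref{conj} can now be described as follows. The module $\fX$ is dual to the group of classes in $H^1(K,T_{\Lambda^\vee})$ which lie in the subgroup (3) at each $v\mid p$ and vanish at all other places. The module $\fS\subset H^1(K,\bT)$ is cut out by the dual conditions, namely $L_v$ at $v\mid p$ and no condition elsewhere.

At $v\nmid p$ one may equally impose the unramified condition in both cases, because $H^1_{\rm ur}(K_v,T_{\Lambda^\vee})=0$ and, dually, $H^1_{\rm ur}(K_v,\bT)=H^1(K_v,\bT)$. Indeed, if $v$ is split in $K/\bQ$, its Frobenius $\gamma_v\in\Gamma$ is nontrivial, so the completions of $K_\infty$ over $v$ have no unramified $p$-extension. If $v$ is not split, then $\gamma_v=1$, and the inertia invariants of $E[p^\infty]$ form a divisible group on which Frobenius has finitely many fixed points.

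\subsection{Admissible primes}

Following \cite{BD}, a prime $q\nmid Np$ is \emph{$k$-admissible} if it is inert in $K$, $q^2\not\equiv1\pmod p$, and $a_q\equiv\epsilon_q(q+1)\pmod{p^k}$ for a sign $\epsilon_q$. Such a prime splits completely in $K_\infty/K$, and $E[p^k]=\bZ/p^k\oplus\mu_{p^k}$ over $K_q$. For every $\Lambda/p^k$-module $B$ this gives a decomposition
\begin{equation}\label{eq:coord}
H^1(K_q,T_B)=Be_q\oplus Be_q'
\end{equation}
into an \emph{unramified} and an \emph{ordinary} part. The vectors $e_q$ and $e'_q$ are isotropic, and we scale them so that $\langle e_q,e'_q\rangle_q=1$. By \cite[Thm.~3.2]{BD}, an application of the Chebotarev theorem, the following holds for every $k$:
\begin{equation}\label{eq:cheb}
\text{if $0\neq c\in H^1(K,E[p])$, then $\loc_qc\neq0$ for infinitely many $k$-admissible $q$.}
\end{equation}

In the next lemma, \emph{toric} means purely toric, with the torus split over the unramified quadratic extension.

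\begin{lem}\label{lem:kummer}
Let $A/\bQ$ be an abelian variety and $\pi:A[p^k]\to E[p^k]$ a $G_\bQ$-equivariant map. Let $F/K_v$ be a finite extension, unramified if $v\nmid p$. Let $c\in H^1(F,E[p^k])$ be the image under $\pi$ of the Kummer class of a point of $A(F)$.
\begin{enumerate}
\item If $A$ has good reduction at $v$, then $c$ is unramified when $v\nmid p$, and $c\in E(F)/p^k$ when $v\mid p$.
\item If $A$ has toric reduction at $v\mid N$ and $E[p]$ is ramified at $v$, then $c$ is unramified.
\item If $A$ has toric reduction at a $k$-admissible prime $v$ and $F=K_v$, then $c$ is ordinary.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is standard for $v\nmid p$. For $v\mid p$, the map $\pi$ extends to the finite flat models over $\bZ_p$ by \cite[Cor.~3.3.6]{Ray}. So $c$ lies in $H^1_{\rm fl}(\cO_F,E[p^k])=E(F)/p^k$.

Over a field splitting the torus, rigid uniformization shows that Kummer classes come from the toric part of $A[p^k]$, which is a sum of copies of $\mu_{p^k}$. In (3), $\pi$ maps this part into the summand $\mu_{p^k}$. In (2), $\pi$ maps it into the inertia invariants $E[p^k]^{I_v}=\mu_{p^k}$. The map $H^1(I_v,\mu_{p^k})\to H^1(I_v,E[p^k])$ is zero, because the valuation of the Tate period is prime to $p$.
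\end{proof}

Let $Q$ be a finite set of $k$-admissible primes. For a finite $\Lambda$-module $B$, let $\cH_Q(B)$ be the group of classes in $H^1(K,T_B)$ which lie in $L_v\otimes B$ at $v\mid p$ and are unramified outside $p$, $N^+$ and $Q$. No condition is imposed at $N^+$ or $Q$. The functor $\cH_Q$ is left exact. Indeed, it is the kernel of a map from $H^1(K,T_B)$ to a product of the functors $(H_v/L_v)\otimes B$ and $H^1(I_v,T)\otimes_{\bZ_p}B$, and $H^1(I_v,T)$ is $\bZ_p$-free for $v\nmid pN^+$.

Let $\Sel_Q\subset\cH_Q(\bF_p)$ consist of the classes which are ordinary at $Q$ and unramified at $N^+$. All of its local conditions are self-dual.

\begin{lem}\label{lem:Q}
For every $k$ there is a set $Q_k$ of $k$-admissible primes, of size bounded independently of $k$, such that:
\begin{enumerate}
\item $\cH_{Q_k}(B)\to\bigoplus_{q\in Q_k}H^1(K_q,T_B)$ is injective for all finite $\Lambda/p^k$-modules $B$;
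\item $\Sel_{Q_k}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel in (1) consists of the classes in $\cH_\emptyset(B)$ which vanish at $Q_k$. It is left exact in $B$, so it suffices to treat $B=\bF_p$. By \eqref{eq:cheb}, some set $Q$ of at most $h=\dim\cH_\emptyset(\bF_p)$ primes satisfies (1), and so does every larger set. In particular $\dim\Sel_Q\leq2h$.

If $0\neq c\in\Sel_Q$, choose $q\notin Q$ with $\loc_qc\neq0$. Global reciprocity against $c$ shows that every class in $\Sel_{Q\cup\{q\}}$ vanishes at $q$. So this group is a proper subspace of $\Sel_Q$, and we reach (2) in at most $2h$ steps.
\end{proof}

\subsection{The patched Selmer group}\label{ss:patch}

Fix a nonprincipal ultrafilter on the positive integers. We discard a negligible set of indices $k$ so that all the $Q_k$ have the same size $r$, and we identify each $Q_k$ with $[r]=\{1,\dots,r\}$. Let $V=\bigoplus_{i=1}^r(\Lambda e_i\oplus\Lambda e_i')$ be an orthogonal sum of hyperbolic Hermitian planes, as in \eqref{eq:coord}. For $m\subset[r]$ put
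\[
V_m=\bigoplus_{i\notin m}\Lambda e_i\oplus\bigoplus_{i\in m}\Lambda e_i' .
\]

For finite $B$ and large $k$, Lemma~\ref{lem:Q} embeds $\cH_{Q_k}(B)$ in the finite module $V\otimes B$. One submodule $\cH(B)$ occurs as the image for almost all $k$, in the sense of the ultrafilter. It is the ultraproduct of the $\cH_{Q_k}(B)$. Exact sequences and maps to fixed finite groups therefore pass from the $\cH_{Q_k}$ to $\cH$.

For finitely generated $B$ put $\cH(B)=\varprojlim_j\cH(B/\mm^jB)\subset V\otimes B$. By the Artin--Rees lemma this functor is still left exact. We define
\[
M=\cH(\Lambda)\subset V .
\]
Let $N_0$ be the product of the primes $\ell\mid N$ at which $E[p]$ ramifies, so that $N/N_0$ divides $N^+$. Choosing a prime $v$ of $K$ over each $\ell\mid N/N_0$, put
\[
\cE=\prod_{\ell\mid N/N_0}(1-a_\ell\gamma_v)\in\Omega .
\]
This element is nonzero. As $a_\ell=\pm1$ and $\gamma_{\bar v}=\gamma_v^{-1}$, the choices affect it only by a unit.

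\begin{prop}\label{prop:M}\hfill
\begin{enumerate}
\item $M$ is isotropic, and it is saturated, i.e., $V/M$ is torsion-free.
\item Localization identifies $\fS$ with $M\cap V_\emptyset$, and $\fX\simeq V/(M+V_\emptyset)$.
\item The map $M/pM\to V/(V_{[r]}+pV)=\Omega^r$ is injective, and its cokernel has length at least $2\ord\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $0\neq a\in\Lambda$, left exactness gives $M/aM\subset\cH(\Lambda/a)\subset V/aV$. Hence $M$ is saturated. For $v\mid N^+$ we have localization maps $M\to H^1(K_v,\bT)$. Global reciprocity modulo each $\mm^j$ gives
\[
\langle x,y\rangle+\sum_{v\mid N^+}\langle\loc_vx,\loc_vy\rangle_v=0\qquad(x,y\in M).
\]
The sum vanishes, since all classes in $H^1(K_v,\bT)$ are unramified.

(2) Let $B=\Lambda/\mm^j$ and $k\geq j$. Let $Y_j$ be the group of classes in $\cH_\emptyset(B^\vee)$ which vanish at $N^+$. Poitou--Tate duality \cite[Thm.~2.3.4]{MR} gives an exact sequence
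\[
0\longrightarrow\cH_\emptyset(B)\longrightarrow\cH_{Q_k}(B)\longrightarrow(V/V_\emptyset)\otimes B\longrightarrow Y_j^\vee\longrightarrow0 .
\]
The last map is onto by Lemma~\ref{lem:Q}(1) for $B^\vee$. The outer terms do not depend on $k$, and their inverse limits over $j$ are $\fS$ and $\fX$. Take the ultraproduct over $k$ and then the limit over $j$.

(3) The module $\overline M=\cH(\Omega)\subset\Omega^{2r}$ is $\Omega$-torsion-free and contains $M/pM$. The group $U=\bigoplus_{v\mid N^+}H^1(K_v,T_\Omega)$ is finite, since its dual is the sum of the finite groups $H^1(K_{\infty,w},E[p])$ over the finitely many $w\mid N^+$. The localization map $\overline M\to U$ is onto. This follows from Poitou--Tate duality for $B=\Omega/t^j$, because no nonzero class in $\cH_{Q_k}(B^\vee)$ vanishes at $Q_k$.

We claim that $\overline M\to\Omega^r$ is injective. For finite $\Omega$-modules $B$, consider the classes in $\cH_{Q_k}(B)$ which are ordinary at $Q_k$ and unramified at $N^+$. They form a left exact functor of $B$, as $H^1(I_v,T_B)=H^1(I_v,E[p])\otimes_{\bF_p}B$. Its value on $\bF_p$ is $\Sel_{Q_k}=0$, so it vanishes. The kernel of $\overline M\to\Omega^r$ therefore embeds in $U$. Being finite and torsion-free, it is zero.

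The cokernel in (3) thus contains $\overline M/(M/pM)$. The exact sequences
\[
H^1(K_v,\bT)\longrightarrow H^1(K_v,T_\Omega)\longrightarrow H^2(K_v,\bT)[p]\longrightarrow0
\]
show that this quotient surjects onto $\bigoplus_{v\mid N^+}H^2(K_v,\bT)[p]$.

It remains to bound these groups from below. By local duality, $H^2(K_v,\bT)$ is the module of $G_{K_v}$-coinvariants of $\bT(-1)$. Let $v\mid\ell\mid N/N_0$, and let $c$ be the valuation of the Tate period at $\ell$, so that $p\mid c$. The inertia coinvariants of $T(-1)$ have a submodule $\bZ_p/c$, on which Frobenius acts by $a_\ell$, with quotient $\bZ_p$, on which it acts by $a_\ell\ell^{-1}$. Since $1-a_\ell\ell^{-1}\gamma_v^{-1}\neq0$, the snake lemma gives an injection
\[
\Lambda/(c,1-a_\ell\gamma_v)\hookrightarrow H^2(K_v,\bT).
\]
Now $\Lambda/(1-a_\ell\gamma_v)$ is $\bZ_p$-free of rank $\ord(1-a_\ell\gamma_v)$, so the $p$-torsion of the left side has this dimension. Summing over the two primes above each $\ell$ gives $2\ord\cE$.
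\end{proof}

\section{Heegner points}

\subsection{The plus/minus Heegner classes}\label{ss:heeg}

We recall some facts on CM points from \cite[\S2]{BD96}. Consider a Shimura curve, or a definite Shimura set, whose discriminant is a product of inert primes and whose level divides $N^+$. It carries a tower of CM points $x_n$ of conductor $p^n$, $n\geq0$, each $p$-isogenous to the next. In the definite case these are Gross points, on which Galois acts through class field theory. We always use the same orientation at $N^+$. Two towers then differ by the Galois action and by Atkin--Lehner involutions at the discriminant, so the choice of tower affects what follows only by units of $\Lambda$.

Let $K[p^n]$ be the ring class field of conductor $p^n$. The traces down one layer satisfy
\begin{equation}\label{eq:norm}
\tr x_{n+1}=T_px_n-x_{n-1}\quad(n\geq1),\qquad u_K\tr x_1=(T_p-{\rm Fr}_\pp-{\rm Fr}_{\ppb})x_0 .
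\end{equation}
We have $K_n\subset K[p^{n+1}]$ and $\Gal(K[p^{n+2}]/K[p^{n+1}])\simeq\Gal(K_{n+1}/K_n)$. Put
\[
D_n=\tr_{K[p^{n+1}]/K_n}x_{n+1},\qquad x_K=\tr_{K[1]/K}x_0 .
\]
By \eqref{eq:norm}, the sequence $(D_n)$ is compatible modulo the Hecke operator $T_p$. Also modulo $T_p$,
\begin{equation}\label{eq:bottom}
u_K\tr_{K_0/K}D_0\equiv-2x_K,\qquad u_K\tr_{K_1/K}D_1\equiv(1-p)x_K .
\end{equation}
On a curve we view these divisors in the Jacobian by applying $T_\ell-\ell-1$, for an auxiliary good prime $\ell$ with $a_\ell\not\equiv\ell+1\pmod p$.

The optimal elliptic quotient of the Jacobian of $X_{N^+,N^-}$ attached to $E$ admits an isogeny to $E$ of degree prime to $p$. The images of the $D_n$ in $H^1(K_n,T)$ form a compatible sequence $(z_n)$, and the class $\bz$ of \cite{CW} is its signed limit. By Proposition~\ref{prop:L}(2), $\bz\in\fS$. Complex conjugation $\tau$ acts $\iota$-semilinearly on $\fS$.

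\begin{prop}\label{prop:z}
We have $\bz\neq0$ and $\tau\bz\sim\bz$.
\end{prop}

\begin{proof}
By Cornut--Vatsal \cite[Thm.~1.5 and \S4]{CV}, $z_n\neq0$ for all large $n$. Hence $\bz\neq0$. Complex conjugation sends $x_n$ to a Galois conjugate of an Atkin--Lehner translate of $x_n$, so $\tau z_n\sim z_n$. Since $\eta_n^\iota\sim\eta_n$, the last part of Lemma~\ref{lem:limit} gives $\tau\bz\sim\bz$.
\end{proof}

\subsection{Reciprocity laws}

We work in one of two settings. In the first, $N_1=N$ and $k$ is arbitrary. In the second, which we call \emph{minimal}, $N_1=N_0$ and $k=1$.

Let $m$ be a finite set of $k$-admissible primes, identified with its product. Call $m$ even or odd according to the parity of $|m|$. An Eichler order of level $N_1/N^-$ in the quaternion algebra of discriminant $N^-m$ defines a Shimura curve $X_m$, with Jacobian $J_m$, if $m$ is even. It defines a finite set $X_m$ if $m$ is odd. Let $I_m$ be the ideal of the Hecke algebra generated by
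\[
p^k,\quad T_p,\quad T_\ell-\tr({\rm Fr}_\ell\,|\,E[p^k])\ \ (\ell\nmid N_1mp),\quad U_\ell-a_\ell\ \ (\ell\mid N_1),\quad U_q-\epsilon_q\ \ (q\in m).
\]
We write $\sd$ for symmetric difference, and $m\sd q$ for $m\sd\{q\}$.

\begin{thm}[Bertolini--Darmon, Pollack--Weston]\label{thm:BD}\hfill
\begin{enumerate}
\item If $m$ is even, then $J_m[p^k]/I_m\simeq E[p^k]$ as $G_\bQ$-modules. Let $y_{m,n}\in H^1(K_n,E[p^k])$ be the resulting Kummer image of $D_n$.
\item If $m$ is odd, there is an isomorphism $\phi_m:\bZ[X_m]/I_m\to\bZ/p^k$. Put
\[
\theta_{m,n}=\sum_{\sigma\in\Gal(K[p^{n+1}]/K)}\phi_m(\sigma x_{n+1})\,\sigma^{-1}\in\Lambda/(p^k,\omega_n).
\]
\item Let $m$ be even and let $q$ be $k$-admissible. Then, for every $n$,
\[
\loc_qy_{m,n}\sim\begin{cases}\theta_{m\sd q,n}\,e_q'&\text{if $q\in m$,}\\ \theta_{m\sd q,n}\,e_q&\text{if $q\notin m$.}\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
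The eigensystem for $m=\emptyset$ comes from $E$ or, in the minimal setting, from level lowering \cite{Rib}. Level raising and the two laws in (3) are \cite[Thms.~4.1 and 4.2, \S\S5--9]{BD}, written for $a_p=0$ in \cite[\S4]{DI}. The multiplicity one statements they require are in \cite[\S4 and Thm.~6.2]{PW} and \cite[\S8]{Hel}. See \cite[\S3.3 and \S6]{BLV} for the iteration over several primes.

The hypothesis needed is condition CR of \cite{PW}: the representation $E[p]$ is surjective, and is ramified at each prime $\ell\equiv\pm1\pmod p$ dividing the discriminant. It holds here, and it places no condition on $N^+$. Both laws are sums of identities for the reductions of individual CM points, so the class number of $K$ plays no role.
\end{proof}

As $T_p\in I_m$, the sequences $(y_{m,n})_n$ and $(\theta_{m,n})_n$ are compatible. In the first setting we denote their signed limits by
\[
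\kappa_{m,k}\in H^1(K,T_{\Lambda/p^k}),\qquad\lambda_{m,k}\in\Lambda/p^k ,
\]
normalized so that $\kappa_{\emptyset,k}$ is the reduction of $\bz$. In the minimal setting we write $\kappa^0_m$, $\lambda_m^0$ and $\phi_m^0$.

\begin{cor}\label{cor:system}
There are elements $\kappa_m\in M\cap V_m$ for even $m\subset[r]$, and $\lambda_m\in\Lambda$ for odd $m\subset[r]$, such that $\kappa_\emptyset=\bz$ and
\begin{equation}\label{eq:rec}
\text{the $i$-th coordinate of $\kappa_m$ in $V_m$ is a unit multiple of $\lambda_{m\sd i}$, for all $i\in[r]$.}
\end{equation}
Moreover, $\lambda_m$ is the limit of the $\lambda_{m,k}$ along the ultrafilter.
\end{cor}

\begin{proof}
Let $m\subset Q_k$ be even. The Jacobian $J_m$ has good reduction outside $Nm$, and toric reduction at $N^-m$ by the \v{C}erednik--Drinfeld theorem. Lemma~\ref{lem:kummer} shows that the $y_{m,n}$ are unramified outside $pN^+m$ and come from points of $E$ above $p$. By the naturality of signed limits and Proposition~\ref{prop:L}(2), the reduction of $\kappa_{m,k}$ modulo $\mm^j$ lies in $\cH_{Q_k}(\Lambda/\mm^j)$ for $j\leq k$. By Lemma~\ref{lem:limit}, the relations of Theorem~\ref{thm:BD}(3) hold for the signed limits. Now pass to the limit along the ultrafilter, using the compactness of $\Lambda$ and $\Lambda^\times$.
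\end{proof}

\subsection{Theta elements modulo $p$}

Let $g\in S_2(\Gamma_0(N'))$ be a newform, with $N'$ square-free, prime to $p$ and to the discriminant of $K$, and divisible by a positive even number of inert primes. Let $A_g$ be an associated abelian variety with an action of the integers of the coefficient field. Let $\fP\mid p$ be a prime of that field, with completed ring of integers $\cO$. Let $J$ be the Jacobian of the Shimura curve attached to $N'$ and $K$, and let $\omega_g$ generate the $g$-eigenspace in $H^0(J_{/\bZ_p},\Omega^1)\otimes\cO$. Finally, let $\Sel_\pp(g)$ be the group of classes in $H^1(K_\infty,A_g[\fP^\infty])$ which vanish at every place not above $\pp$.

\begin{thm}[Wan, Burungale, Brooks]\label{thm:wan}
Suppose that $A_g[\fP]$ is absolutely irreducible over $K$. There is an element $\mathcal L_g\in\widehat{\cO}^{\rm ur}[[\Gamma]]$ which divides the characteristic power series of $\Sel_\pp(g)^\vee$, and whose constant term is a unit multiple of
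\[
\Bigl(\frac{1+p-a_p(g)}{p}\cdot\log_{\omega_g}x_K\Bigr)^2 .
\]
In particular, this number is a unit if $\Sel_\pp(g)=0$.
\end{thm}

\begin{proof}
See \cite[\S5.1 and Thm.~6.1.6]{JSW}. The formula for the constant term is due to Brooks \cite{Bro}, after Bertolini--Darmon--Prasanna. The divisibility is Wan's up to a power of $p$, and this power is removed by Burungale's theorem that $\mu(\mathcal L_g)=0$ \cite{Bur}. For Wan's divisibility at non-ordinary primes, see \cite[\S8.2]{CLW} and Remark~\ref{rem:2}.
\end{proof}

Only the last sentence of the theorem will be used.

\begin{prop}\label{prop:unit}
Let $Q$ be an odd set of $1$-admissible primes with $\Sel_Q=0$. Then $\lambda_Q^0\in\Omega^\times$.
\end{prop}

\begin{proof}
We work in the minimal setting.

\emph{Step 1: one more prime.} Let $v$ be $\pp$ or an admissible prime outside $Q$. By Poitou--Tate duality, dropping the condition at $v$ from $\Sel_Q=0$ gives a one-dimensional group. Let $c$ generate this group for $v=\pp$. Using \eqref{eq:cheb}, choose $q\notin Q$ with $\loc_qc\neq0$, and let $s$ generate the group for $v=q$.

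The class $\loc_qs$ is ramified, and it is isotropic by global reciprocity. So it is a nonzero multiple of $e'_q$. With $m=Q\cup\{q\}$ we thus have $\Sel_m=\bF_ps$. Moreover $\langle s,c\rangle_\pp=-\langle s,c\rangle_q\neq0$. Hence $\loc_\pp s\neq0$, and complex conjugation gives $\loc_{\ppb}s\neq0$.

Suppose that $x\in H^1(K,E[p])$ vanishes at $\ppb$ and satisfies the conditions of $\Sel_m$ away from $p$. Then $\langle x,s\rangle_\pp=0$. As $\loc_\pp s$ spans the self-dual line $E(K_\pp)/p$, we get $x\in\Sel_m$. As $\loc_{\ppb}s\neq0$, we conclude that $x=0$.

\emph{Step 2: a newform with trivial Selmer group.} By Theorem~\ref{thm:BD}(1) and the Jacquet--Langlands correspondence, the maximal ideal $I_m$ comes from a newform $g$ and a prime $\fP$ with $A_g[\fP]\simeq E[p]\otimes\cO/\fP$. The level of $g$ is exactly $N_0m$, since $E[p]$ ramifies at every prime of $N_0$. In particular $A_g$ has toric reduction at these primes.

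If $\Sel_\pp(g)\neq0$, it has a nonzero $\Gamma$-invariant element killed by $\fP$, and this comes from a class $x\in H^1(K,A_g[\fP])$. The class $x$ vanishes at $\ppb$, because $E[p]$ has no invariants over a pro-$p$ extension of $\bQ_p$. At each place $w\nmid p$ of $K_\infty$ it becomes the Kummer class of a torsion point over a finite layer of $K_{\infty,w}$. Apply Lemma~\ref{lem:kummer} to the components of $x$ in an $\bF_p$-basis of $\cO/\fP$. They satisfy the conditions of $\Sel_m$ away from $p$, so they vanish by Step~1. Hence $\Sel_\pp(g)=0$.

\emph{Step 3: the Heegner class is nonzero.} The Hecke-equivariant map $p^{-1}(1+p-a_p(g))\log_{\omega_g}$ sends $J_m(\bQ_p)$ into $\cO$, because $1+p-T_p$ kills $J_m(\bF_p)$. By Theorem~\ref{thm:wan} it sends $x_K$ to a unit. So $x_K\notin I_mJ_m(\bQ_p)$.

Finite flat commutative $p$-group schemes over $\bZ_p$ form an abelian category \cite[Cor.~3.3.6]{Ray}. On it, the functor $H^1_{\rm fl}(\bZ_p,-)$ is right exact and embeds in $H^1(\bQ_p,-)$ \cite[III, Lem.~1.1]{Mil}. Therefore
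\[
J_m(\bQ_p)/I_m=H^1_{\rm fl}(\bZ_p,J_m[p])/I_m=H^1_{\rm fl}(\bZ_p,J_m[p]/I_m)\hookrightarrow H^1(\bQ_p,E[p]).
\]
So the Kummer image $y\in H^1(K,E[p])$ of $x_K$ is nonzero.

\emph{Step 4: conclusion.} Lemma~\ref{lem:kummer} gives $y\in\Sel_m$. To apply it at a prime $\ell\mid N_0/N^-$, note that $J_m[p]\to E[p]$ kills the $\ell$-old subvariety, since $E[p]$ is irreducible and ramified at $\ell$. The map therefore factors through the $\ell$-new quotient, which has toric reduction.

Thus $y$ is a nonzero multiple of $s$, and $\loc_qy\neq0$. By \eqref{eq:bottom}, the reduction of $\kappa_m^0$ modulo $\mm$ is a nonzero multiple of $y$. Since $\loc_q\kappa_m^0\sim\lambda_Q^0e_q'$, the element $\lambda_Q^0$ is a unit.
\end{proof}

\begin{cor}\label{cor:theta}
If $r$ is odd, then $\lambda_{[r]}\bmod p$ is a unit multiple of $\cE$.
\end{cor}

\begin{proof}
It suffices to prove this for $\lambda_{Q,k}$, with $Q=Q_k$, for each $k$. Let $\ell\mid N/N_0$, and let $\alpha,\beta$ be the two degeneracy maps at $\ell$. Let $\psi$ be an $\bF_p$-valued eigenfunction of level prime to $\ell$ with $T_\ell$-eigenvalue $a_\ell(\ell+1)=\tr({\rm Fr}_\ell\,|\,E[p])$. Then $\alpha^*\psi-a_\ell\beta^*\psi$ is killed by $\alpha_*$ and $\beta_*$, and has Atkin--Lehner eigenvalue $-a_\ell$. So it has $U_\ell$-eigenvalue $a_\ell$.

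Apply this operation to $\phi_Q^0$ at each $\ell\mid N/N_0$ in turn. The result is a function $\phi$ of level $N^+$ killed by $I_Q$. By Theorem~\ref{thm:BD}(2), $\phi$ is an $\bF_p$-multiple of $\phi_Q\bmod p$.

The images of a CM point under $\alpha$ and $\beta$ differ by the Frobenius of a prime of $K$ above $\ell$. So the signed limit of the theta elements of $\phi$ is $\cE\lambda_Q^0$, up to a unit. By Proposition~\ref{prop:unit} this is a unit multiple of $\cE$. In particular $\phi\neq0$, and the claim follows.
\end{proof}

\section{Main result}

\subsection{A proposition in linear algebra}

This subsection uses no arithmetic. We keep the notation $V$ and $V_m$ of \S\ref{ss:patch}. Recall that a saturated submodule of $V$ is reflexive, and hence free, because $\Lambda$ is a regular local ring of dimension two.

\begin{prop}\label{prop:LA}
Let $M\subset V$ be any saturated isotropic submodule, and put
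\[
S_m=M\cap V_m,\qquad C_m=V/(M+V_m).
\]
Suppose given $\kappa_m\in S_m$ for even $m$ and $\lambda_m\in\Lambda$ for odd $m$, satisfying \eqref{eq:rec}, with $\kappa_\emptyset\neq0$. Then $M$ has rank $r$, the modules $S_\emptyset$ and $C_\emptyset$ have rank one, and there is a nonzero $\rho\in\Lambda$ such that:
\begin{enumerate}
\item $\Char(S_\emptyset/\Lambda\kappa_\emptyset)\cdot\Char(S_\emptyset/\Lambda\kappa_\emptyset)^\iota=\rho\Char(C_{\emptyset,\rm tors})$;
\item if $S_m=0$, then $m$ is odd and $(\lambda_m\lambda_m^\iota)=\rho\Char(C_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: ranks.} Some $\lambda_m$ is nonzero, since $\kappa_\emptyset\neq0$. For any such $m$, relation \eqref{eq:rec} shows that
\begin{equation}\label{eq:basis}
\text{the vectors $\kappa_{m\sd i}$, $i\in[r]$, map to $\lambda_m$ times a basis of $V/V_m$.}
\end{equation}
So $M$ has rank at least $r$, and by isotropy exactly $r$. It follows that $S_m=0$ and that $C_m$ is torsion. Define the fractional ideal
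\[
\rho_m=(\lambda_m\lambda_m^\iota)\Char(C_m)^{-1}.
\]

Now let $m$ be even with $\kappa_m\neq0$. Then $\lambda_{m\sd i}\neq0$ for some $i$. As $S_{m\sd i}=0$, the $i$-th coordinate embeds $S_m$ in $\Lambda$. So $S_m$ and $C_m$ have rank one. Since $S_m$ is saturated, it is generated by a vector $s=(s_1,\dots,s_r)\in V_m$ whose coordinates have no common factor. Write $\kappa_m=cs$ and define
\[
\rho_m=(cc^\iota)\Char(C_{m,\rm tors})^{-1}.
\]

\emph{Step 2: neighbours.} Keep this notation, and let $m'=m\sd i$ with $\lambda_{m'}\neq0$. We claim that $\rho_{m'}=\rho_m$. Since $\lambda_{m'}\sim cs_i$, we have $s_i\neq0$, and the claim amounts to
\begin{equation}\label{eq:edge}
\Char(C_{m'})=s_is_i^\iota\Char(C_{m,\rm tors}).
\end{equation}
Let $b\in V_m$ and $b'\in V_{m'}$ be the two basis vectors of index $i$, and put
\[
Z=V/(M+V_m+V_{m'})=C_m/\Lambda b'=C_{m'}/\Lambda b .
\]
The linear form $\langle\,\cdot\,,s\rangle$ induces a map $C_m\to\Lambda$. Its kernel is $C_{m,\rm tors}$, its image $(s_1^\iota,\dots,s_r^\iota)$ has finite index, and it sends $b'$ to $s_i^\iota$. Hence $\Char(Z)=s_i^\iota\Char(C_{m,\rm tors})$.

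The annihilator of $b$ in $C_{m'}$ is the set of $b$-coordinates of vectors in $M\cap(V_m+V_{m'})$. Such a vector is orthogonal to $s$, so its $b'$-coordinate is zero and it lies in $S_m=\Lambda s$. The annihilator is therefore $(s_i)$, and $\Char(C_{m'})=s_i\Char(Z)$. This proves \eqref{eq:edge}.

\emph{Step 3: connectedness.} Suppose that $S_n=0$, and let $m\neq n$ be odd with $\lambda_m\neq0$. Pick $i\in m\sd n$. The vector $\kappa_{m\sd i}$ is nonzero, so it does not lie in $V_n$. It therefore has a nonzero coordinate at some $j\in(m\sd i)\sd n$. The set $m''=m\sd\{i,j\}$ then has $\lambda_{m''}\neq0$ and $|m''\sd n|=|m\sd n|-2$. By Step~2, $\rho_{m''}=\rho_{m\sd i}=\rho_m$.

Repeating this, we arrive at $n$. So $n$ is odd, $\lambda_n\neq0$, and $\rho_n=\rho_m$. Together with Steps 1 and 2, this shows that all the ideals $\rho_m$ we have defined coincide. A generator $\rho$ of this fractional ideal satisfies (1) and (2).

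\emph{Step 4: integrality.} Let $P$ be a height one prime of $\Lambda$, and choose an odd $m$ for which $\ord_P\lambda_m$ is least. By \eqref{eq:rec}, the vectors $\lambda_m^{-1}\kappa_{m\sd i}$ lie in the localization $V_P$. Since $M$ is saturated, they lie in $M_P$. By \eqref{eq:basis} they generate $(V/V_m)_P$, so $(C_m)_P=0$. Thus $\ord_P\rho=\ord_P(\lambda_m\lambda_m^\iota)\geq0$. As $P$ was arbitrary, $\rho\in\Lambda$.
\end{proof}

\subsection{Proof of the main conjecture}

\begin{proof}[Proof of Theorem~A]
The constant in Conjecture~\ref{conj} is a $p$-adic unit. Indeed, $u_K\leq3$, and $p\nmid c_E$ by \cite[Cor.~4.1]{Maz}. The component groups at the primes dividing $N^-$ have order prime to $p$, so $\delta_{N^+,N^-}$ is a unit by the degree formula of Ribet--Takahashi \cite[Thm.~1]{RT}.

By Proposition~\ref{prop:M}(1), Proposition~\ref{prop:z} and Corollary~\ref{cor:system}, we may apply Proposition~\ref{prop:LA} to the patched Selmer group $M$. By Proposition~\ref{prop:M}(2), $S_\emptyset=\fS$ and $C_\emptyset\simeq\fX$. So $\fX$ has rank one and $\fS$ is free of rank one. Since $\tau\bz\sim\bz$, the ideal $\Char(\fS/\Lambda\bz)$ is $\iota$-stable. We obtain
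\[
\Char(\fS/\Lambda\bz)^2=\rho\Char(\fX_{\rm tors}),\qquad\rho\in\Lambda .
\]

It remains to show that $\rho$ is a unit. Let $\Delta$ be the determinant of $M\to V/V_{[r]}$, a map between free modules of rank $r$. By Proposition~\ref{prop:M}(3), $\Delta$ is nonzero modulo $p$, and $\ord(\Delta\bmod p)\geq2\ord\cE$. In particular $S_{[r]}=0$. By Proposition~\ref{prop:LA}(2), $r$ is odd and
\[
\lambda_{[r]}\lambda_{[r]}^\iota\sim\rho\Delta .
\]
By Corollary~\ref{cor:theta}, the left side has valuation exactly $2\ord\cE$ modulo $p$. Hence $\ord(\rho\bmod p)=0$, and $\rho\in\Lambda^\times$.
\end{proof}

\end{document}
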